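\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A short proof of a converse theorem]{A short proof of a converse theorem for degree 2 L functions with restricted gamma factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.~Farmer's converse theorem, in which neither the root numbers nor the shape of the Euler factors are prescribed, and the non-trivial twists are only assumed to be meromorphic. Modularity is obtained by comparing the twists at two primes, without determining any Euler factor or root number. We also prove the result on poles of twists which earlier treatments take from Booker and Krishnamurthy.
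\end{abstract}

\maketitle

\section{Introduction}

In \cite{Farmer}, M.~Farmer shows that Booker's converse theorem without root numbers \cite{Booker} holds for Euler factors of arbitrary shape, provided they have no zeros or poles in $\Re(s)\ge 1/2$. His strategy is to recover the shape. Growth estimates for an additive twist and a count of zeros show that, at suitable primes, the reciprocal of the Euler factor is a polynomial of degree at most $2$. This gives a functional equation for a modified twist by Ramanujan sums, to which Booker's analysis of the root numbers is then adapted.

We show that the shape is never needed. Let $f$ be the candidate modular form and let $\gamma\in\Gamma_1(N)$. For every prime $q$ in a certain arithmetic progression, $f|\gamma-f$ is obtained by multiplying the Fourier coefficients of $f$ by a function of period $q$ that vanishes on multiples of $q$. When two such primes are compared, multiplicativity forces $f|\gamma=f$. This argument is Section~\ref{sec:coeff}, and it replaces all the steps just described.

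The identification of $f$ also becomes easier. In \cite{Farmer} it uses linear independence of Euler products, Deligne's bound, the Atkin--Li theory of twists and strong multiplicity one. In Section~\ref{sec:proof} we use the standard basis of Hecke eigenforms, Rankin's bound and Liouville's theorem. Finally, both \cite{Booker} and \cite{Farmer} extract from a proof of Booker and Krishnamurthy \cite{BK} the fact that the twists of prime conductor are entire. We prove what we need of this in Section~\ref{sec:poles}. A reader content to quote it may pass from Lemma~\ref{lem:hecke} directly to Section~\ref{sec:coeff}.

In related work, Kaczorowski and Perelli \cite{KP} deduce polynomial Euler factors from properties of twists. Agarwal and Krishnamurthy \cite{AK} extend Booker's theorem to global fields, for entire twists, and Booker, Lee and Zubrilina \cite{BLZ} prove a finiteness theorem without twists. The last two papers prescribe the shape of the Euler factors.

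Put $e(z)=e^{2\pi iz}$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, and write $\one$ for the character modulo $1$. The result is \cite[Theorem~1.1]{Farmer}.

\begin{thm}\label{thm:main}
Let $k,N$ be positive integers, and let $(a_n)_{n\ge1}$ be a complex multiplicative sequence (so $a_1=1$) with $a_n=O(n^\lambda)$ for some $\lambda>0$. To each primitive character $\chi$ whose conductor $q$ is prime to $N$, attach
\[
\Lambda_\chi(s)=\Gamma_\C\Bigl(s+\frac{k-1}{2}\Bigr)\sum_{n=1}^\infty a_n\chi(n)n^{-s}\qquad(\Re(s)>1+\lambda).
\]
Make the following assumptions.
\begin{itemize}
\item[(a)] For every prime $p$, the Euler factor $F_p(s)=\sum_{j\ge0}a_{p^j}p^{-js}$ is holomorphic and has no zeros in $\Re(s)\ge1/2$.
\item[(b)] Each $\Lambda_\chi$ extends meromorphically to $\C$, and there is $\varepsilon_\chi\in\C$ with
\begin{equation}\label{eq:fe}
\Lambda_\chi(s)=\varepsilon_\chi(Nq^2)^{1/2-s}\,\overline{\Lambda_\chi(1-\bar s)}.
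\end{equation}
\item[(c)] Some nonzero polynomial multiple of $\Lambda_\one$ is entire of finite order.
\end{itemize}
Then either
\begin{itemize}
\item[(i)] $k=1$ and $\sum a_nn^{-s}=L(s,\xi_1)L(s,\xi_2)$, where $\xi_1,\xi_2$ are primitive characters whose conductors satisfy $N_1N_2=N$; or
\item[(ii)] $\sum a_nn^{(k-1)/2}e(nz)$ is a newform in $S_k^{\mathrm{new}}(\Gamma_0(N),\xi)$ for some character $\xi$ modulo $N$.
\end{itemize}
\end{thm}

\begin{rem}
Assumption (a) enters only at the end of Section~\ref{sec:proof}. Without it, the proof still shows that $F_p$ is, for all large $p$, the Euler factor of a fixed newform or Eisenstein series.
\end{rem}

\begin{rem}
We use (b) only when $q$ is a product of at most two distinct primes, each congruent to $1$ modulo $N$.
\end{rem}

Throughout Sections~\ref{sec:poles} and~\ref{sec:coeff}, the sequence $(a_n)$ is as in the theorem, except that (a) is not assumed.

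\section{Analysis of the poles}\label{sec:poles}

Write $s=\sigma+it$, and let $\cQ$ be the set of primes $q\equiv1\pmod N$. Powers and logarithms take their principal values. A real matrix $\gamma=\sm abcd$ of positive determinant acts on functions on the upper half plane $\HH$ by $(\phi|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}\phi(\gamma z)$. We use the matrices
\[
P^x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1&0\\N&1\end{pmatrix},\qquad
H_m=\begin{pmatrix}0&-1\\m&0\end{pmatrix}.
\]
No $\varepsilon_\chi$ is zero, because $a_1=1$. Put
\[
f_n=a_nn^{(k-1)/2},\qquad f(z)=\sum_{n\ge1}f_ne(nz),\qquad
g(z)=i^k\varepsilon_\one\sum_{n\ge1}\overline{f_n}e(nz).
\]
For a Fourier series $\phi=\sum c_ne(nz)$, let $\phi_\chi=\sum c_n\chi(n)e(nz)$. If $q$ is prime, let $V_q(\phi)$ be the span of the $\phi_\chi$ with $\chi$ primitive modulo $q$. For such $\chi$ we have
\begin{equation}\label{eq:gauss}
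\tau(\bar\chi)\phi_\chi=\sum_{a=1}^{q-1}\bar\chi(a)\,\phi|P^{a/q},
\end{equation}
where $\tau(\bar\chi)\neq0$ is the Gauss sum. Conversely, orthogonality of characters gives
\begin{equation}\label{eq:diff}
\phi|P^{a/q}-\phi|P^{1/q}\in V_q(\phi)\qquad(q\nmid a),
\end{equation}
since the principal character contributes equally to the two terms.

Let $Z_\chi(s)=\frac12\Lambda_\chi(s-\frac{k-1}2)$. This is the Mellin transform $\int_0^\infty f_\chi(iy)y^{s-1}\,dy$, and \eqref{eq:fe} becomes
\begin{equation}\label{eq:feZ}
Z_\chi(s)=\varepsilon_\chi(Nq^2)^{k/2-s}\,\overline{Z_\chi(k-\bar s)}.
\end{equation}
With $A=k+\lambda+1$ we have $\sum|f_n|n^{-A}<\infty$, and hence $f(x+iy)\ll y^{-A}$.

Call a meromorphic function \emph{tame} on an open vertical strip, possibly of infinite width, if on each closed substrip of finite width it is $O(\exp|t|^C)$ for some $C$ and all large $|t|$. Tameness is preserved by sums, products and division by nonzero polynomials. Every $Z_\chi$ is tame for $\sigma>A$, and so by \eqref{eq:feZ} for $\sigma<-A$. By (c), $Z_\one$ is tame on $\C$. Our first lemma is Hecke's argument with the residues retained, as in \cite{Bochner}.

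\begin{lem}\label{lem:hecke}
Suppose that $\chi$ has conductor $q$ and that $Z_\chi$ is tame on $\C$. Then $Z_\chi$ has finitely many poles $\rho$, and
\[
f_\chi=\frac{\varepsilon_\chi}{\varepsilon_\one}\,g_{\bar\chi}|H_{Nq^2}+R_\chi,
\qquad\text{where}\quad
R_\chi(z)=\sum_\rho\operatorname*{Res}_{s=\rho}Z_\chi(s)(-iz)^{-s}.
\]
\end{lem}

\begin{proof}
The poles lie in $k-A<\sigma<A$ and have bounded imaginary part, so they are finite in number. By Stirling's formula and \eqref{eq:feZ}, $sZ_\chi(s)$ is bounded on the edges of this strip. By Phragm\'en--Lindel\"of, it is bounded inside the strip for large $|t|$. We may therefore move the contour in
\[
f_\chi(iy)=\frac1{2\pi i}\int_{\sigma=A}Z_\chi(s)y^{-s}\,ds
\]
to $\sigma=k-A$. Applying \eqref{eq:feZ} and replacing $s$ by $k-s$ gives the identity for $z=iy$, and hence on $\HH$.
\end{proof}

Each $R_\chi$ is a finite linear combination of functions $z^{-\rho}(\log z)^j$, so it extends holomorphically across every nonzero real point. Put $R=R_\one$, and
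\[
u=g|H_N=f-R,\qquad u_\alpha=u|P^\alpha\quad(\alpha>0).
\]
Since $H_NW=P^{-1}H_N$, we have $u|W=u$. Consequently, for positive integers $a,p,q$ with $p\equiv q\pmod{Na}$,
\begin{equation}\label{eq:move}
u_{a/q}=u_{a/p}|\beta,\qquad
\beta=P^{-a/p}\,W^{(p-q)/(Na)}P^{a/q}=\begin{pmatrix}q/p&0\\(p-q)/a&p/q\end{pmatrix}.
\end{equation}

We study these functions near $0$ by means of
\[
I(\phi,s)=\int_0^i\phi(z)z^{s-1}\,dz .
\]
Note that $I(f_\chi,s)-i^sZ_\chi(s)$ is entire and tame. For $\phi$ and $r$ holomorphic on $\HH$, say that $\phi$ has the \emph{expansion} $[\phi]=r$ if
\begin{itemize}
\item near $0$, $r$ is a finite sum of terms $z^\mu(\log z)^jh(z)$, with $\mu\in\C$, $j\in\mathbb{Z}_{\ge0}$ and $h$ holomorphic at $0$; and
\item $\phi(z)-r(z)=O(|z|^B)$ for every $B$, as $z\to0$ non-tangentially.
\end{itemize}
In that case, termwise integration shows that $I(\phi,s)$ is meromorphic and tame on $\C$, and that its principal parts determine $r$. So the expansion is unique. A matrix $\beta$ as in \eqref{eq:move} fixes $0$ and is conformal there, so $[\phi|\beta]=[\phi]|\beta$.

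The exponential decay of $g$ and $g_{\bar\chi}$ at $i\infty$ gives $[u]=0$, and $[f_\chi]=R_\chi$ whenever Lemma~\ref{lem:hecke} applies. For $\alpha>0$, the function $R|P^\alpha$ is its own expansion. Also $u_1=u+R-R|P$, because $f|P=f$. Taking $a=p=1$ in \eqref{eq:move}, we obtain
\begin{equation}\label{eq:oneq}
[u_{1/q}]=(R-R|P)\Big|\begin{pmatrix}q&0\\1-q&1/q\end{pmatrix}\qquad(q\in\cQ).
\end{equation}
For the other numerators, \eqref{eq:diff} gives
\begin{equation}\label{eq:aq}
u_{a/q}\in u_{1/q}+R|P^{1/q}-R|P^{a/q}+V_q(f)\qquad(q\in\cQ,\ a>0,\ q\nmid a).
\end{equation}

The next proof is a version of the Vandermonde argument of \cite{BK}.

\begin{lem}\label{lem:tame}
If $\chi$ is primitive of conductor $q\in\cQ$, then $Z_\chi$ is tame on $\C$.
\end{lem}

\begin{proof}
By \eqref{eq:gauss}, it suffices to show that $I(\phi,s)$ is tame on $\C$ for $\phi=u_{a/q}$ and $0<a<q$. By Dirichlet's theorem there are infinitely many primes $p\equiv q\pmod{Na}$. Each lies in $\cQ$ and is prime to $a$. So by \eqref{eq:oneq} and \eqref{eq:aq}, each $I(u_{a/p},s)$ is meromorphic on $\C$ and tame for $\sigma<-A$. This includes $I(\phi,s)$.

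In \eqref{eq:move} we have $\beta z=(q/p)^2z/(1+x_pz)$, where the numbers $x_p=q(p-q)/(ap)$ are distinct. For $\sigma>A$, the substitution $w=\beta z$ and Cauchy's theorem give
\[
\int_0^i\phi(z)z^{s-1}(1+x_pz)^{k-1-s}\,dz
=\Bigl(\frac pq\Bigr)^{2s-k}\Bigl(I(u_{a/p},s)+\int_i^{\beta i}u_{a/p}(w)w^{s-1}\,dw\Bigr).
\]
The right side is meromorphic on $\C$ and tame for $\sigma<-A$. On the left, fix an integer $J>2A$ and use Taylor's theorem in the form
\[
(1+x_pz)^{k-1-s}=\sum_{j=0}^{J-1}\binom{k-1-s}{j}(x_pz)^j+O\bigl(|z|^Je^{C|s|}\bigr)\qquad(z\in[0,i]),
\]
with constants independent of $z$ and $s$. Since $\phi(iy)\ll y^{-A}$ for $y\le1$, the remainder contributes a function that is holomorphic and tame for $\sigma>A-J$. By analytic continuation,
\[
\sum_{j=0}^{J-1}x_p^{\,j}\binom{k-1-s}{j}I(\phi,s+j)
\]
is tame for $A-J<\sigma<-A$. Take $J$ different primes $p$ and invert the Vandermonde matrix $(x_p^{\,j})$. It follows that each $I(\phi,s+j)$ with $j<J$ is tame on this strip. The choice $J=2j$ shows that $I(\phi,s)$ is tame for $|\sigma|<j-A$, and $j$ may be arbitrarily large.
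\end{proof}

\begin{lem}\label{lem:entire}
If $\chi$ is primitive of conductor $q\in\cQ$, then $Z_\chi$ is entire of finite order.
\end{lem}

\begin{proof}
Let $a>0$ be prime to $q$. The matrix in \eqref{eq:oneq} sends the real points $z>1/(q(q-1))$ into $(-\infty,-1)$, so $[u_{1/q}]$ extends holomorphically across these points. By Lemma~\ref{lem:tame}, each element of $V_q(f)$ has as its expansion a linear combination of the residual terms of Lemma~\ref{lem:hecke}. So by \eqref{eq:aq}, $[u_{a/q}]$ exists and extends across the same points.

Apply this with $q$ replaced by a prime $p>q$ with $p\equiv q\pmod{Na}$. By \eqref{eq:move},
\[
[u_{a/q}]=[u_{a/p}]|\beta,\qquad \beta\infty=\frac{aq}{p(p-q)}>\frac1{p(p-1)}.
\]
Thus $[u_{a/p}]$ is bounded near $\beta\infty$, and so $[u_{a/q}](iy)=O(y^{-k})$ as $y\to\infty$. In other words, the function $r_a=[f|P^{a/q}]$ satisfies
\begin{equation}\label{eq:ra}
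r_a(iy)=R(a/q+iy)+O_a(y^{-k})\qquad(y\to\infty).
\end{equation}

Choose $J\ge1$ so large that $R^{(J)}(z)\ll|z|^{-k}$ for $z\in\HH$ with $|z|\ge1$. By Taylor's theorem,
\[
R(x+iy)-r_1(iy)=\pi_y(x)+O_x(y^{-k}),
\]
where $\pi_y$ is a polynomial of degree less than $J$. Now $r_a$ depends only on $a$ modulo $q$, so \eqref{eq:ra} gives $\pi_y(n+1/q)=O(y^{-k})$ for $n=0,\dots,J-1$. By Lagrange interpolation, $\pi_y(x)=O_x(y^{-k})$ for every $x$. Hence $r_a(iy)-r_1(iy)=O_a(y^{-k})$ for every $a$. Since $\sum_a\bar\chi(a)=0$, taking expansions in \eqref{eq:gauss} yields $R_\chi(iy)=O(y^{-k})$.

The integral $\int_1^\infty R_\chi(iy)y^{s-1}\,dy$ is therefore holomorphic for $\sigma<k$. On the other hand, termwise integration shows that it is a rational function with a pole at each pole $\rho$ of $Z_\chi$. So every such $\rho$ has $\Re(\rho)\ge k$. By \eqref{eq:feZ} the poles are symmetric about $\sigma=k/2$, so there are none. Finally, $Z_\chi$ is bounded for $k-A\le\sigma\le A$ by the proof of Lemma~\ref{lem:hecke}, and Stirling's formula and \eqref{eq:feZ} give finite order elsewhere.
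\end{proof}

\section{Analysis of the Fourier coefficients}\label{sec:coeff}

In this section $\Lambda_\one$ is assumed to be entire, a restriction that is removed in Section~\ref{sec:proof}. Then $R=0$, so $f=g|H_N$ is invariant under both $P$ and $W$. By Lemmas~\ref{lem:hecke} and~\ref{lem:entire},
\begin{equation}\label{eq:V}
V_q(g)|H_{Nq^2}=V_q(f)\qquad(q\in\cQ).
\end{equation}
This is all that we need from the twists, and the root numbers do not appear in it.

Discarding the principal character by taking differences goes back to Weil \cite{Weil}. The use of the matrix $PW^{(q-1)/N}$, of a periodic multiplier and of the coefficient at $q^2$ is adapted from \cite{Booker}.

\begin{lem}\label{lem:oneprime}
Let $q\in\cQ$.
\begin{itemize}
\item[(i)] If $\gamma\in\Gamma_1(N)$ has upper left entry $q$, then
\[
f|\gamma-f=\sum_{n\ge1}h(n)f_ne(nz)
\]
for some $h:\mathbb{Z}/q\mathbb{Z}\to\C$ with $h(0)=0$.
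\item[(ii)] There is some $j\ge1$ with $f_{q^j}\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\equiv$ denote congruence modulo $V_q(f)$, and put
\[
\Delta=g|P^{1/q}H_{Nq^2}-f|P^{1/q}.
\]
If $\gamma=\sm{q}{b}{Nc}{d}\in\Gamma_1(N)$, then $q\nmid bc$ and $qH_N\gamma P^{-b/q}=P^{-c/q}H_{Nq^2}$. So by \eqref{eq:diff} and \eqref{eq:V},
\[
(f|\gamma-f)|P^{-b/q}=g|P^{-c/q}H_{Nq^2}-f|P^{-b/q}\equiv\Delta.
\]
The left side vanishes for $\gamma=PW^{(q-1)/N}=\sm{q}{1}{q-1}{1}$. Hence $\Delta\equiv0$, and the left side lies in $V_q(f)$ for every $\gamma$ as in (i). The elements of $V_q(f)$ have the form stated in (i), and applying $P^{b/q}$ only multiplies $h(n)$ by $e(bn/q)$. This proves (i).

If (ii) fails, then by multiplicativity $f_n=0$ whenever $q\mid n$. Then $f=-\sum_{a=1}^{q-1}f|P^{a/q}$, and likewise for $g$, so
\[
q^kf(q^2z)-f(z)=g|H_{Nq^2}-f\equiv(1-q)\Delta\equiv0 .
\]
The coefficient of $e(q^2z)$ on the left is $q^k$, but it is zero for every element of $V_q(f)$. This is a contradiction.
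\end{proof}

\begin{lem}\label{lem:modular}
We have $f|\gamma=f$ for all $\gamma\in\Gamma_1(N)$.
\end{lem}

\begin{proof}
Let $\gamma=\sm{a}{b}{Nc}{d}$. Replacing $\gamma$ by $W\gamma$ if necessary, we may take $c\ne0$. Every prime $q\equiv a\pmod{Nc}$ lies in $\cQ$, is prime to $Nc$, and is the upper left entry of $P^m\gamma$ for some integer $m$. As $f|P^m\gamma=f|\gamma$, Lemma~\ref{lem:oneprime}(i) gives for each such $q$ a function $h_q$ of period $q$ with
\[
h_q(0)=0,\qquad f|\gamma-f=\sum_{n\ge1}h_q(n)f_ne(nz).
\]
Fix one such $q$, and fix $n\ge1$. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $p\nmid n$ with $p\equiv a\pmod{Nc}$ and $p\equiv1\pmod q$. By Lemma~\ref{lem:oneprime}(ii), choose $j\ge1$ with $f_{p^j}\neq0$. Computing the coefficient of $f|\gamma-f$ at $np^j$ first with $q$ and then with $p$, we find
\[
h_q(n)f_nf_{p^j}=h_q(np^j)f_{np^j}=h_p(np^j)f_{np^j}=0 .
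\]
Thus $h_q(n)f_n=0$ for every $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We quote three standard facts about modular forms of weight $k\ge1$ and level $K$.

\begin{itemize}
\item[(F1)] A $\Gamma_1(K)$-invariant series $\phi=\sum_{n\ge0}c_ne(nz)$ with coefficients of polynomial growth lies in $M_k(\Gamma_1(K))$. The Hecke operator $T_m$ preserves this space, and if $(m,n)=1$ then the $n$th coefficient of $T_m\phi$ is $c_{mn}$. See \cite[\S\S1.2, 5.3]{DS}.

\item[(F2)] The space $M_k(\Gamma_1(K))$ has a basis of common eigenvectors of the $T_m$ with $(m,K)=1$. The eigenvalues of each basis element are $b_mm^{(k-1)/2}$, where either $\sum b_nn^{(k-1)/2}e(nz)$ is a normalized newform in some $S_k^{\mathrm{new}}(\Gamma_0(N'),\xi)$, or
\begin{equation}\label{eq:eis}
\sum_{n\ge1} b_nn^{-s}=L\Bigl(s+\frac{k-1}2,\xi_1\Bigr)L\Bigl(s-\frac{k-1}2,\xi_2\Bigr)
\end{equation}
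with $\xi_1,\xi_2$ primitive and $\xi_1(-1)\xi_2(-1)=(-1)^k$. See \cite[Chapter~4 and \S\S5.2, 5.8]{DS}.

\item[(F3)] For a newform as in (F2), the function $\Gamma_\C(s+\frac{k-1}2)\sum b_nn^{-s}$ is entire and satisfies an equation of the form \eqref{eq:fe} with $N'$ in place of $Nq^2$. The series has an Euler product whose factors are reciprocals of polynomials in $p^{-s}$; see \cite[\S\S4.3, 4.6]{Miyake}. Moreover $b_n=O(n^{3/10})$, by Rankin \cite{Rankin}.
\end{itemize}

The proof below twists away the poles as in \cite{Booker}, and uses an elliptic element as in \cite{Weil}. It ends with a variant of the multiplicity one argument of Murty and Murty \cite{MM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an odd prime $\ell\in\cQ$ and a primitive character $\psi$ modulo $\ell$. If $\chi$ is primitive of conductor $q$ prime to $N\ell$, then $\psi\chi$ is primitive of conductor $\ell q$. So the multiplicative sequence $a_n\psi(n)$ satisfies (b) with $N\ell^2$ in place of $N$. Its untwisted function is $\Lambda_\psi$, which is entire of finite order by Lemma~\ref{lem:entire}. Lemma~\ref{lem:modular}, applied to this sequence, shows that $f_\psi$ is invariant under $\Gamma_1(N\ell^2)$.

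Put $K=N\ell^3$. Matrix multiplication shows that $P^{a/\ell}\Gamma_1(K)P^{-a/\ell}\subset\Gamma_1(N\ell^2)$ for every integer $a$. Hence, by \eqref{eq:gauss} and (F1),
\[
\Phi=(f_\psi)_{\bar\psi}=\sum_{\ell\nmid n}f_ne(nz)\in M_k(\Gamma_1(K)).
\]

Let $m$ be a power of a prime $p>K$. We claim that $\Psi=T_m\Phi-f_m\Phi$ is zero. By (F1) and multiplicativity, the coefficients of $\Psi$ are supported on multiples of $p$. So $\Psi$ is invariant under $P^{1/p}$, and therefore under $\delta=P^{-1/p}\sm10K1$. The trace $2-K/p$ of $\delta$ is a rational number in $(1,2)$, so it is not an algebraic integer. Thus $\delta$ fixes a point $z_0\in\HH$, and its eigenvalue $\zeta=Kz_0+1$ is not a root of unity. The derivative of $z\mapsto\delta z$ at $z_0$ is $\zeta^{-2}$. If $\Psi$ vanished to finite order $\nu\ge0$ at $z_0$, then the leading Taylor coefficients in $\Psi|\delta=\Psi$ would give $\zeta^{-k-2\nu}=1$. Hence $\Psi=0$.

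So $\Phi\ne0$ is a common eigenvector of these $T_m$, and it has the same eigenvalues as any element of the basis (F2) that occurs in it. This provides a sequence $(b_n)$ as in (F2) whose Euler factors $G_p(s)=\sum_jb_{p^j}p^{-js}$ satisfy
\[
G_p=F_p\qquad(p>K).
\]

We now use (a). If \eqref{eq:eis} holds, then for large $p$ the factor $G_p$ has a pole on $\sigma=(k-1)/2$, so $k=1$. In this case let $N'=N_1N_2$ be the product of the conductors of $\xi_1$ and $\xi_2$. These characters have opposite parity. So by their functional equations and the duplication formula, $\Gamma_\C(s)\sum b_nn^{-s}$ satisfies an equation of the form \eqref{eq:fe} with $N'$ in place of $Nq^2$. In the newform case, (F3) supplies the corresponding equation. In either case, the quotient
\[
D(s)=\frac{\sum a_nn^{-s}}{\sum b_nn^{-s}}=\prod_{p\le K}\frac{F_p(s)}{G_p(s)}
\]
extends meromorphically to $\C$, and for some $\eta\ne0$ we have
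\begin{equation}\label{eq:D}
D(s)=\eta\,(N/N')^{1/2-s}\,\overline{D(1-\bar s)} .
\end{equation}

Each $F_p$ and each $G_p$ is holomorphic and nonzero for $\sigma\ge1/2$. For $F_p$ this is (a), and for $G_p$ it follows from (F3), or from \eqref{eq:eis} with $k=1$. These factors are periodic in $t$ and tend uniformly to $1$ as $\sigma\to\infty$. So $D$ and $1/D$ are both holomorphic and bounded for $\sigma\ge1/2$. By \eqref{eq:D}, $D$ is entire and bounded if $N\le N'$, and $1/D$ is entire and bounded if $N\ge N'$. Liouville's theorem gives $D=1$, and then \eqref{eq:D} gives $N'=N$. Thus $a_n=b_n$ for all $n$. This is (i) when \eqref{eq:eis} holds, and (ii) in the newform case.
\end{proof}

\end{document}
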